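\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\cont}{\mathcal{I}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\QQ}{\mathfrak{Q}}
\newcommand{\continuum}{\mathfrak{c}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\quot}[2]{#1\,{:}\,#2}

\begin{document}

\title[Homomorphisms from $\C_0(\Omega)$]
{A short proof of Pham's theorem on homomorphisms from $\C_0(\Omega)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Pham's description of the continuity ideals
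of homomorphisms from $\C_0(\Omega)$ into Banach algebras, and of the
kernels of homomorphisms into radical Banach algebras. The main
construction uses only transcendence bases and tensor products.
\end{abstract}

\maketitle

\section{Introduction}

The discontinuity of a homomorphism $\theta$ from a commutative Banach
algebra $A$ into a Banach algebra is recorded by its \emph{continuity
ideal}
\[
  \cont(\theta)=\set{a\in A:\ b\mapsto\theta(ab)\ \text{is continuous on}\ A}.
\]
We are concerned with $A=\C_0(\Omega)$, where $\Omega$ is locally
compact. Which ideals of this algebra are continuity ideals? And which
are the kernels of \emph{radical homomorphisms}, that is, of
homomorphisms with values in a radical Banach algebra?

These questions grew out of Kaplansky's problem \cite{kaplansky} of
whether a homomorphism from $\C_0(\Omega)$ can be discontinuous at all.
Bade and Curtis \cite{badecurtis} reduced the problem to radical
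homomorphisms, and the work of Sinclair \cite{sinclair75} and Esterle
\cite{esterle78a} showed that $\cont(\theta)$ is an intersection of
prime ideals. Under the Continuum Hypothesis (CH), Dales \cite{dales79}
and Esterle \cite{esterle78b} constructed discontinuous homomorphisms.
Esterle \cite{esterle79} then obtained the following embedding theorem
(see also \cite[\S5.7]{dales00}).

\begin{theorem}[Esterle]\label{esterle}
{\rm(CH)} Every non-unital complex algebra which is an integral domain
of cardinality $\continuum$ is isomorphic to a subalgebra of a
commutative radical Banach algebra.\qed
\end{theorem}

This result deals with one prime ideal at a time, and hence with finite
intersections. Pham discovered in \cite{pham08} that infinite
intersections can be needed. In \cite{pham10} he proved that every
continuity ideal in $\C_0(\Omega)$ is the intersection of a
\emph{relatively compact} family of prime ideals, and he gave a converse
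under CH for those ideals $I$ which are intersections of countably many
prime ideals and satisfy $\abs{\C_0(\Omega)/I}=\continuum$. The same
holds for kernels of radical homomorphisms and non-modular prime ideals.
These are Theorems 6.6 and 6.7 of \cite{pham10}; our references are to
the arXiv version. See \cite{esterle12} for a survey of the subject.

In this paper we give a new proof of both theorems, in both directions
(see \S\ref{main}). We keep Pham's plan for the converse. This is to
find homomorphisms $\theta_P$ with kernel $P$, all into one integral
domain, such that $\theta_P(a)$ takes only finitely many values as $P$
runs through the family, and then to apply Theorem \ref{esterle}. The
difficulty lies in the finiteness. In \cite{pham10} it is obtained from
a nested system of subalgebras complementing the prime ideals, which is
built with Hensel's lemma and transfinite induction. The maps $\theta_P$
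are then produced in an ultrapower of $\CC$, using an open mapping
property of projections between complex varieties.

We use none of these tools. A non-zero polynomial has finitely many
roots, so it is enough to control the maps $\theta_P$ on transcendence
bases. Moreover, it is enough to make each $\theta_P$ agree with a
\emph{single} previously constructed map, and this takes one tensor
product. The construction treats modular and non-modular ideals
together, so the theorem of Bade and Curtis is not needed either. The
direct half is also shortened: relative compactness is read off from the
stability lemma in one step. Apart from textbook facts, that lemma and
Theorem \ref{esterle}, both of which are also used in \cite{pham10}, are
the only results that we assume.

\begin{remark}
As printed, \cite[Theorem 6.7(ii)]{pham10} needs a small correction: it
allows $I$ to be the ideal of all functions vanishing at a point of
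$\Omega$, and this is never a continuity ideal. We therefore require the
prime ideals to be non-maximal. We prove that this condition is
necessary, so Theorem \ref{general} covers every case in which the
printed assertion is true.
\end{remark}

\section{Preliminary definitions and notations}

All algebras are complex, integral domains are commutative algebras, and
prime ideals are proper. The intersection of the empty family of ideals
is the whole algebra. For an algebra $E$, we write $E^\#$ for $E$ if $E$
is unital, and for $E$ with an identity adjoined if it is not. If $E$ is
an integral domain, then so is $E^\#$.

\emph{From now on, $\Omega$ is a locally compact Hausdorff space and
$A=\C_0(\Omega)$.} For an ideal $I$ and an element $c$ of $A$, put
$\quot{I}{c}=\set{b\in A:\ cb\in I}$.

We regard the members of $A$ as functions on $\Omega\cup\set{\infty}$
which vanish at $\infty$. For $p\in\Omega\cup\set{\infty}$, let $M_p$ be
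the ideal of those which vanish at $p$, and $J_p$ the ideal of those
which vanish near $p$. Thus $M_\infty=A$, and $J_p$ is dense in $M_p$.
We use the following standard facts about a prime ideal $P$ in $A$ (see
\cite{dales00}, \cite{gj}).
\begin{itemize}
\item There is exactly one point $p$, the \emph{support point} of $P$,
with $J_p\subset P\subset M_p$. The ideal $P$ is modular precisely when
$p\neq\infty$.
\item The prime ideals containing $P$ form a chain, and they all have
the same support point.
\end{itemize}
We write $\varphi_P:A\to\CC$ for evaluation at the support point $p$ of
$P$, so that $\varphi_P=0$ precisely when $P$ is non-modular. We call
$P$ \emph{non-maximal} if $P\neq M_p$. Non-modular prime ideals are
non-maximal.

A set $T\subset A$ is \emph{independent modulo $P$} if
$q(t_1,\ldots,t_r)\notin P$ whenever $t_1,\ldots,t_r\in T$ are distinct
and $q$ is a non-zero complex polynomial without constant term. In this
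case, each homomorphism with kernel $P$ from $A$ into a unital
commutative algebra carries $T$ to a family that is algebraically
independent over $\CC$; to see this, multiply a supposed relation by one
of its variables. By Zorn's lemma, $T$ is contained in a maximal
independent set, called a \emph{transcendence basis modulo $P$}.

\section{Relatively compact families of prime ideals}

\begin{definition}[\cite{pham08}, \cite{pham10}]
A sequence of prime ideals is \emph{pseudo-finite} if every element
which lies in one of its terms lies in all terms from some point on. A
family $\PP$ of prime ideals is \emph{relatively compact} if each
sequence in $\PP$ has a pseudo-finite subsequence.
\end{definition}

In this section, $\PP$ is a relatively compact family of prime ideals in
$A$. The union of a pseudo-finite sequence is an ideal, and it is prime
unless it is $A$. The \emph{closure} $\QQ$ of $\PP$ is the set of prime
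ideals that are unions of pseudo-finite sequences in $\PP$. Constant
sequences show that $\PP\subset\QQ$.

The next two lemmas are variants of \cite[Lemmas 5.6 and 5.2]{pham10}.
Both rest on the observation that there are no sequences $(P_k)$ in
$\PP$ and $(a_k)$ in $A$ with
\begin{equation}\label{triangle}
  a_k\in P_k\quad\text{and}\quad a_k\notin P_j\qquad(j>k),
\end{equation}
since no subsequence of such a $(P_k)$ could be pseudo-finite.

\begin{lemma}\label{contains}
Each prime ideal $Q\supset\bigcap\PP$ contains a member of $\PP$.
\end{lemma}

\begin{proof}
Suppose not. Take $P_1\in\PP$ and $a_1\in P_1\setminus Q$. Once
$a_1,\ldots,a_k\notin Q$ have been chosen, their product lies outside
$Q$, and hence outside some $P_{k+1}\in\PP$. Take
$a_{k+1}\in P_{k+1}\setminus Q$. These sequences satisfy
\eqref{triangle}, a contradiction.
\end{proof}

\begin{lemma}\label{countable}
Every chain in $\QQ$ is well-ordered by inclusion. If $\PP$ is
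countable, then so is $\QQ$.
\end{lemma}

\begin{proof}
Suppose that $Q_1\supsetneq Q_2\supsetneq\cdots$ in $\QQ$. Take
$a_k\in Q_k\setminus Q_{k+1}$, and then $P_k\in\PP$ with
$a_k\in P_k\subset Q_k$. Again \eqref{triangle} holds, a contradiction.

Now let $\PP$ be countable. For $P\in\PP$, the members of $\QQ$
containing $P$ form a chain, and $\QQ$ is the union of these chains.
Each non-largest member $Q$ of such a chain has an immediate successor
$Q^+$ in it. Assign to $Q$ a member of $\PP$ contained in $Q^+$ but not
in $Q$. This assignment is injective on the chain, so the chain is
countable.
\end{proof}

\section{Continuity ideals and relatively compact families}

In this section, $\theta$ is a homomorphism from $A$ into a Banach
algebra $B$, and $I=\cont(\theta)$.

Let $\mathfrak{S}$ be the separating space of $\theta$, so that $a\in I$
if and only if $\theta(a)\mathfrak{S}=\set{0}$. The stability lemma
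(\cite[5.2.7]{dales00}, \cite[1.6]{sinclair76}) shows that, for every
sequence $(a_n)$ in $A$, the closures of the spaces
$\theta(a_1\cdots a_n)\mathfrak{S}$ are eventually constant. Passing to
annihilators, we obtain:
\begin{equation}\label{stable}
  \text{the increasing sequence $(\quot{I}{a_1\cdots a_n})$ is
  eventually constant.}
\end{equation}

The next lemma and part (i) of the proposition after it go back to
Sinclair \cite{sinclair75}, \cite{sinclair76} and Esterle
\cite{esterle78a}; we include the short proofs. Part (ii) is due to Pham
\cite[Corollary 4.12]{pham10}, and part (iv) is well known.

\begin{lemma}\label{semiprime}
If $a\in A$ and $a^2\in I$, then $a\in I$.
\end{lemma}

\begin{proof}
Put $f=\abs{a}$ and apply \eqref{stable} with $a_n=f^{2^{-n}}$. We
obtain $r\in(0,1)$ and $s=2^{-m}$, for some $m\in\NN$, with
$\quot{I}{f^r}=\quot{I}{f^{r+s}}$. Taking quotients by $f^s$ repeatedly
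gives $\quot{I}{f^r}=\quot{I}{f^{r+2}}$. Since $r<1$, we can write
$a=gf^r$ with $g\in A$. Then $gf^{r+2}=a^2\bar a\in I$, and so
$a=gf^r\in I$.
\end{proof}

\begin{proposition}\label{direct}
Let $\PP$ consist of those ideals $\quot{I}{c}$ $(c\in A)$ that are
prime. Then:
\begin{enumerate}
\item[(i)] $I=\bigcap\PP$;
\item[(ii)] $\PP$ is relatively compact;
\item[(iii)] the members of $\PP$ are non-maximal;
\item[(iv)] if $B$ is radical, then the members of $\PP$ are non-modular
and $\ker\theta=I$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Clearly $I\subset\bigcap\PP$. Let $a\notin I$. Starting with $a$,
multiply by further elements of $A$ for as long as this can be done so
that the product stays outside $I$ and the quotient of $I$ by the
product increases strictly. By \eqref{stable}, we stop at some
$c\notin I$, and then $\quot{I}{cb}=\quot{I}{c}$ whenever $cb\notin I$.
Thus $bb'\in\quot{I}{c}$ and $b\notin\quot{I}{c}$ imply that
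$b'\in\quot{I}{c}$. Also $a\notin\quot{I}{c}$, for otherwise $c^2\in I$,
contrary to Lemma \ref{semiprime}. So $\quot{I}{c}$ is a member of $\PP$
which omits $a$.

(ii) Suppose that a sequence $P_n=\quot{I}{c_n}$ in $\PP$ has no
pseudo-finite subsequence. Put $N_0=\NN$. Given an infinite set
$N_k\subset\NN$, the sequence $(P_n:n\in N_k)$ is not pseudo-finite, so
there are $n_k\in N_k$ and $a_{k+1}\in P_{n_k}$ for which
\[
  N_{k+1}=\set{n\in N_k:\ a_{k+1}\notin P_n}
\]
is infinite. For each $k\ge1$, the prime ideal $P_{n_k}$ contains
$a_1\cdots a_{k+1}$ but not $a_1\cdots a_k$. Hence $c_{n_k}$ belongs to
$\quot{I}{a_1\cdots a_{k+1}}$ but not to $\quot{I}{a_1\cdots a_k}$,
contrary to \eqref{stable}.

(iii) Suppose that $\quot{I}{c}=M_p$ with $p\in\Omega$, and let
$b_n\to0$ in $M_p$. Then $u=\sup_n\abs{b_n}^{1/2}$ belongs to $M_p$, and
$b_n=uv_n$ with $v_n\in A$ and $\abs{v_n}\le\abs{b_n}^{1/2}$. As
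$cu\in I$, we have $\theta(cb_n)=\theta(cuv_n)\to0$. So
$b\mapsto\theta(cb)$ is continuous on the closed hyperplane $M_p$, and
therefore on $A$. Thus $c\in I$ and $\quot{I}{c}=A$, a contradiction.

(iv) For $f\in J_\infty$, take $g\in A$ with $f=fg$. Since $\theta(g)$
is quasi-nilpotent, $\theta(f)=\theta(f)\theta(g)^n\to0$. Hence
$J_\infty\subset\ker\theta\subset I$, and the members of $\PP$ are
non-modular. If $a\in I$, then $u=\abs{a}^{1/2}\in I$ by Lemma
\ref{semiprime}, because $u^4=a\bar a$. The continuous map
$b\mapsto\theta(ub)$ vanishes on $J_\infty$, and hence on $A$. As
$a\in uA$, it follows that $\theta(a)=0$.
\end{proof}

\section{The main results}\label{main}

We begin with a version of the usual amalgamation of fields by a tensor
product, adapted so as to preserve a character.

\begin{lemma}\label{amalgam}
Let $\psi:E\to D$ be a unital homomorphism between unital integral
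domains, and suppose that $\psi$ is injective on a unital subalgebra $S$
of $E$. Let $\chi$ be a character on $D$. Then there are a unital
integral domain $D'\supset D$, a character $\chi'$ on $D'$ extending
$\chi$, and an embedding $j:E\to D'$ such that
\[
  j|S=\psi|S\quad\text{and}\quad\chi'\circ j=\chi\circ\psi.
\]
\end{lemma}

\begin{proof}
Let $K$ and $L$ be the fields of fractions of $S$ and $D$, and let $F$
be the integral domain $\set{x/s:\ x\in E,\ s\in S\setminus\set{0}}$,
which contains $K$. Since $\psi|S$ is injective, $\psi$ extends to a
homomorphism $F\to L$, and this makes $L$ a $K$-algebra. Put
\[
  G=L\otimes_KF,\qquad
  \varepsilon:G\to L,\quad \varepsilon(y\otimes x)=y\psi(x).
\]
The prime ideal $\ker\varepsilon$ contains a minimal prime ideal $N$ of
$G$. Every element of $N$ is a zero-divisor, as it becomes nilpotent in
the localization $G_N$. On the other hand, $G$ is a free module over
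each of the domains $L$ and $F$, so their non-zero elements are not
zero-divisors in $G$. Hence $L$ and $F$ both embed in the integral
domain $G/N$.

Identify $D$ with its image, let $j$ be the embedding of $E$, and let
$D'$ be the subalgebra of $G/N$ generated by $D$ and $j(E)$. Then
$j|S=\psi|S$, because $1\otimes s=\psi(s)\otimes1$ for $s\in S$. The map
$\varepsilon$ passes to $G/N$, fixes $D$, and satisfies
$\varepsilon\circ j=\psi$. So it maps $D'$ onto $D$, and we take
$\chi'=\chi\circ\varepsilon$.
\end{proof}

The following proposition takes the place of
\cite[Proposition 6.2]{pham10}.

\begin{proposition}\label{finite}
Let $\PP$ be a countable, relatively compact family of prime ideals in
$A$. Then there are a unital integral domain $D$, a character $\chi$ on
$D$, and homomorphisms $\theta_P:A\to D$ $(P\in\PP)$ such that:
\begin{enumerate}
\item[(a)] $\ker\theta_P=P$ and $\chi\circ\theta_P=\varphi_P$ for each
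$P$;
\item[(b)] $\set{\theta_P(a):\ P\in\PP}$ is finite for each $a\in A$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{countable}, we can list the closure $\QQ$ of $\PP$,
without repetitions, as a finite or infinite sequence. For $P\in\QQ$,
the members of $\QQ$ that come earlier than $P$ and contain $P$ form a
finite chain. If this chain is non-empty, we call its smallest member
the \emph{parent} of $P$, and denote it by $P'$.

We start with $D=\CC$ and go through the list, enlarging $D$ and
extending $\chi$ at each step. For each $P\in\QQ$, we construct a
homomorphism $\theta_P$ satisfying (a) and a transcendence basis $T_P$
modulo $P$ such that, if $P$ has a parent,
\begin{equation}\label{parent}
  T_{P'}\subset T_P\quad\text{and}\quad
  \theta_P=\theta_{P'}\ \text{on}\ T_{P'}.
\end{equation}

Suppose that we have reached $P$. If $P$ has a parent, put $T=T_{P'}$
and $\psi=\theta_{P'}$. Otherwise, put $T=\emptyset$ and
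$\psi=\varphi_P$. In either case, $\psi:A\to D$ vanishes on $P$, and
$\chi\circ\psi=\varphi_P$. It induces a unital homomorphism from
$E=(A/P)^\#$ into $D$; for if $A/P$ has an identity, then
$\varphi_P\neq0$, so the identity is sent to a non-zero idempotent,
which must be $1$. Since $\psi$ carries $T$ to an algebraically
independent family, the induced map is injective on the unital
subalgebra $S$ of $E$ generated by the image of $T$. Apply Lemma
\ref{amalgam}, replace $(D,\chi)$ by $(D',\chi')$, and put
$\theta_P(a)=j(a+P)$. The set $T$ is independent modulo $P$, because
$P\subset P'$ or $T=\emptyset$, so it extends to a transcendence basis
$T_P$. Now (a) and \eqref{parent} hold. At the end, let $D$ be the union
of the domains so obtained.

\emph{Claim: Let $P\subset Q$ in $\QQ$, and suppose that no $Q_0\in\QQ$
earlier than $Q$ satisfies $P\subset Q_0\subset Q$. Then
$T_Q\subset T_P$ and $\theta_P=\theta_Q$ on $T_Q$.} Indeed, suppose that
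$P\neq Q$. By hypothesis, $P$ is not earlier than $Q$, so $Q$ is earlier
than $P$. Thus $P$ has a parent, and $P\subset P'\subset Q$. The pair
$P'\subset Q$ again satisfies the hypothesis, and $P'$ is earlier than
$P$. So, by passing repeatedly to the parent, we arrive at $Q$ after
finitely many steps. The claim now follows from \eqref{parent}.

Suppose that (b) fails for some $a$. Then there is a pseudo-finite
sequence $(P_n)$ in $\PP$ for which the elements $\theta_{P_n}(a)$ are
all different. Let $Q$ be its union. We have $a\notin Q$, since
otherwise $\theta_{P_n}(a)=0$ for all large $n$. In particular,
$Q\neq A$, and so $Q\in\QQ$. By the maximality of $T_Q$, there are
distinct $t_1,\ldots,t_r\in T_Q$ and a non-zero polynomial $q$ without
constant term such that
\[
  q(a,t_1,\ldots,t_r)\in Q.
\]
(If $a\in T_Q$, take $t_1=a$ and $q=X-Y$.) For each of the finitely many
$Q_0\subset Q$ in $\QQ$ that are earlier than $Q$, choose an element of
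$Q\setminus Q_0$. For all large $n$, the ideal $P_n$ contains these
elements, and it also contains $q(a,t_1,\ldots,t_r)$. The claim then
applies to $P_n\subset Q$, and so $\theta_{P_n}(a)$ is a root of
\[
  q\big(X,\theta_Q(t_1),\ldots,\theta_Q(t_r)\big)\in D[X].
\]
This polynomial does not depend on $n$, and it is non-zero because the
$\theta_Q(t_i)$ are algebraically independent. It therefore has only
finitely many roots in the integral domain $D$, a contradiction.
\end{proof}

We can now prove Pham's two theorems.

\begin{theorem}\label{radical}
Let $\Omega$ be a locally compact space.
\begin{enumerate}
\item[(i)] The kernel of every radical homomorphism from $\C_0(\Omega)$
is the intersection of a relatively compact family of non-modular prime
ideals.
\item[(ii)] {\rm(CH)} Suppose that an ideal $I$ is the intersection of
such a family, that $I$ is also an intersection of countably many prime
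ideals, and that $\abs{\C_0(\Omega)/I}=\continuum$. Then $I$ is the
kernel of a radical homomorphism from $\C_0(\Omega)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{general}
Let $\Omega$ be a locally compact space.
\begin{enumerate}
\item[(i)] The continuity ideal of every homomorphism from
$\C_0(\Omega)$ into a Banach algebra is the intersection of a relatively
compact family of non-maximal prime ideals.
\item[(ii)] {\rm(CH)} Suppose that an ideal $I$ is the intersection of
such a family, that $I$ is also an intersection of countably many prime
ideals, and that $\abs{\C_0(\Omega)/I}=\continuum$. Then
$I=\cont(\theta)=\ker\theta$ for some homomorphism $\theta$ from
$\C_0(\Omega)$ into a Banach algebra.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{radical} and \ref{general}]
(i) Both assertions are contained in Proposition \ref{direct}.

(ii) Let $\PP$ be the given family; it is non-empty because $I\neq A$.
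Write $I$ as an intersection of countably many prime ideals. By Lemma
\ref{contains}, each of them contains a member of $\PP$. Keeping only
these members, we may suppose that $\PP$ is countable.

Take $D$, $\chi$ and $(\theta_P)$ from Proposition \ref{finite}, and
replace $D$ by the unital subalgebra generated by the ranges of the maps
$\theta_P$ $(P\in\PP)$. The finite set $\set{\theta_P(a):P\in\PP}$
depends only on the coset $a+I$, and so $\abs{D}=\continuum$. The ideal
$\ker\chi$ is non-zero, since otherwise $\theta_P=\varphi_P$, whereas
$P\neq\ker\varphi_P$. It has no identity, since the only non-zero
idempotent of $D$ is $1$. By Theorem \ref{esterle}, we may regard
$\ker\chi$ as a subalgebra of a commutative radical Banach algebra $R$,
and hence $D=\CC1\oplus\ker\chi$ as a subalgebra of $R^\#$. By (b),
\[
  \theta(a)=\big(\theta_P(a):\ P\in\PP\big)\qquad(a\in A)
\]
defines a homomorphism into the Banach algebra $\ell^\infty(\PP,R^\#)$
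of bounded families in $R^\#$. By (a), its kernel is $I$.

Certainly $I\subset\cont(\theta)$. Conversely, let $a\in\cont(\theta)$,
and let $P\in\PP$ have support point $p$. The continuous map
$b\mapsto\theta_P(ab)$ vanishes on $J_p$, and hence on $M_p$. Thus
$aM_p\subset P$. Since $P$ is prime and $M_p\not\subset P$, we have
$a\in P$. Therefore $\cont(\theta)=I$, which proves Theorem
\ref{general}.

Finally, if the members of $\PP$ are non-modular, then
$\chi\circ\theta_P=0$, so that each $\theta_P$ maps into $R$. Each
$\theta(a)$ is then quasi-nilpotent, being a family in $R$ with finitely
many values. So the closure of $\theta(A)$ is a commutative Banach
algebra with no characters, that is, a radical one. This proves Theorem
\ref{radical}.
\end{proof}

\begin{remark}
Pham notes after \cite[Theorem 6.7]{pham10} that, in parts (ii), the
countability hypothesis on $I$ can be replaced by the assumption that
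every chain in the closure $\QQ$ of $\PP$ is countable. Our proof gives
this as well.

Fix a well-ordering of $\QQ$, and let $m(Q)$ be the first member of
$\QQ$ contained in $Q$. Each fibre of $m$ is a chain, so it can be
listed as a finite or infinite sequence. Now well-order $\QQ$ afresh,
first by the value of $m$ and then by position in the fibre. If
$Q_0\subset Q$, then $m(Q)\le m(Q_0)$. So, if $Q_0$ is also earlier than
$Q$ in the new order, it lies in the same fibre as $Q$. Hence each $Q$
contains only finitely many earlier members of $\QQ$. Parents can be
defined as before, since chains in $\QQ$ are well-ordered by inclusion
(Lemma \ref{countable}). These are the only two properties of the list
that were used in Proposition \ref{finite}, apart from its being
well-ordered. That proof therefore applies, with unions of domains taken
at limit stages. The deduction of parts (ii) is unchanged, except that
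we do not pass to a countable subfamily.
\end{remark}

\end{document}
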